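\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{algorithm,algorithmic}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\rec}{\mathcal{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}{\bm{a}}
\newcommand{\bv}{\bm{b}}
\newcommand{\kv}{\bm{k}}
\newcommand{\pv}{\bm{p}}
\newcommand{\qv}{\bm{q}}
\newcommand{\vv}{\bm{v}}
\newcommand{\xv}{\bm{x}}
\newcommand{\yv}{\bm{y}}
\newcommand{\xt}{\tilde{\bm{x}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\hub}{hub}
\DeclareMathOperator{\diag}{diag}

\title{Optimal Regret in Multi-Receiver Online Bayesian Persuasion}
\author{Claude}
\date{Autonomous unpublished manuscript}

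\begin{document}
\maketitle

\begin{abstract}
In multi-receiver online Bayesian persuasion, a sender repeatedly signals to $n$ receivers with binary actions and no externalities. Each receiver has one of $m$ types, chosen by an adversary. For submodular sender's utilities and fixed $m$, Castiglioni, Marchesi, Celli, and Gatti gave a polynomial-time algorithm with $(1-\frac1e)$-regret $O(\sqrt T\,|\K^T|)$, where the number $|\K^T|$ of observed type profiles can reach $m^n$. We show that the optimal $(1-\frac1e)$-regret is $\Theta(\min\{T,nm\})$, and that it is attained in polynomial time. First, we prove the lower bound, which holds even with unlimited computation. Then, we give an algorithm with regret $O(nm)$, whatever the horizon, the number of states of nature, and the number of type profiles. It combines a follow-the-regularized-leader scheme whose penalties can be refunded with a new linearization of submodular functions, which keeps the slack that the usual one discards.
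\end{abstract}

\section{Introduction}

In the Bayesian persuasion model of \citet{kg}, a \emph{sender} observes a random \emph{state of nature} and wants a \emph{receiver} to act in her favor. Her only instrument is a \emph{signaling scheme}, a rule announced in advance that decides what the receiver is told in each state. The best scheme depends on the receiver's preferences, which a seller addressing customers, or a campaign addressing voters, seldom knows.

\citet{ccmg20} let the sender learn instead. She plays for $T$ iterations, and an adversary chooses the receiver's type in each of them. \citet{cmcg21} treat $n$ receivers with at most $m$ types each, private signals, binary actions, and no externalities. They rule out efficient learning for supermodular and for anonymous sender's utilities. For submodular utilities and fixed $m$, their main theorem is a polynomial-time algorithm with $(1-\frac1e)$-regret $O(\sqrt T\,|\K^T|)$, where $\K^T$ is the set of type profiles that occur.

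There can be $m^n$ type profiles, so the adversary can keep this guarantee above the trivial bound $T$ for exponentially many iterations. This raises the question of how much regret an efficient sender really has to suffer. We answer it up to an absolute constant.

\subsection{Original Contributions}

Our main result (Theorem~\ref{thm:main}) is an algorithm that, under the assumptions of \citet{cmcg21}, runs in polynomial time and has
\[
R^T_{1-\frac1e}=O(nm)\qquad\text{for every }T.
\]
Both the factor $|\K^T|$ and the factor $\sqrt T$ disappear. The bound does not depend on the number of states, and the algorithm does not need to know $T$. The hidden constant is absolute but very large, and we have not tried to reduce it.

In Section~\ref{sec:lower}, we show that this is the right order. Every algorithm, efficient or not, has regret $\Omega(\min\{T,nm\})$.

In Section~\ref{sec:learning}, we introduce an online linear problem in which the regret of each iteration is reduced by a small \emph{discount}. We give a deterministic scheme whose total discounted regret is linear in the dimension, for every horizon. For the sender, the relevant dimension is the number of receiver--type pairs.

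In Section~\ref{sec:oracle}, we show that submodularity supplies this discount. The usual proof of the factor $1-\frac1e$ averages many affine upper bounds on the sender's utility. We prove that the slack in this average pays for a discount of exactly the form that our scheme needs. Section~\ref{sec:final} combines the two components. The Appendix contains the full proofs of the results that are only outlined in the main text.

\subsection{Related Works}

Offline private persuasion with binary actions was studied by \citet{ab}. For submodular utilities, \citet{bb} prove that beating the factor $1-\frac1e$ is $\mathsf{NP}$-hard. \citet{dx} show that signaling independently to the receivers loses at most this factor, and our algorithm uses schemes of this kind.

In the online model, \citet{bern} obtain $\tilde O(\sqrt T)$ regret with multiple receivers, even under partial feedback. Their bound is polynomial in the size of a known set of type profiles, and their algorithm may take exponential time. Their efficient algorithms concern a different model, in which receivers report their types. Later works, such as \citet{bacc} and \citet{vt}, consider other forms of uncertainty about a single receiver. We know of no published improvement of the polynomial-time guarantee of \citet{cmcg21}.

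Our work also builds on \emph{online submodular maximization} \citep{sg}. The non-oblivious potential of \citet{fw} reduces that problem to online linear optimization \citep{hls,zhang}. In particular, \citet{hls} obtain $(1-\frac1e-\epsilon)$-regret $O(\sqrt{kT\log(N/k)})$ for a matroid of rank $k$ on $N$ elements. Combined with independent signaling, this reduction already removes $|\K^T|$, but it leaves $\sqrt T$ (see Section~\ref{sec:warm}). Under a cardinality constraint the attainable factor exceeds $1-\frac1e$ by $\Theta(1/k)$, a gap that \citet{nt} spend on exploration. Such a gap can also absorb a $\sqrt T$ term, at the price of a factor equal to its inverse. Our proof does not use it.

Finally, horizon-free bounds were recently obtained in \emph{online inverse linear optimization} \citep{cai,sak1,gupta}; see also \citet{sak2} for related small-loss bounds. We borrow two ideas from this line. \citet{cai} replace the log-determinant potential with a trace. \citet{gupta} revoke an update of the metric once the iterate leaves a slab, observe that a revoked update pays for itself, and charge the others to the trace of the inverse metric. Their game has Euclidean unit gradients and a comparator that is never beaten. Ours has constraints, regrets of either sign, and gradients that are bounded only in a norm that moves with the iterate. The \emph{level triggers} of Section~\ref{sec:algorithm} are our device for the last difficulty.

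\section{Preliminaries}

We use the model of \citet{cmcg21}. The set $\rec$ contains $n$ receivers. Receiver $r$ has a set $\K_r$ of at most $m$ types, and $\K:=\prod_r\K_r$ is the set of type profiles. The state of nature $\theta$ is drawn from a set $\Theta$ of size $d$, according to a commonly known prior $\bm\mu$ of full support. Each receiver either \emph{accepts} or \emph{rejects}. In state $\theta$, receiver $r$ of type $k$ gains $u^{r,k}_\theta\in[-1,1]$ by accepting rather than rejecting, whatever the others do. If the set of accepting receivers is $R$, the sender earns $f_\theta(R)\in[0,1]$.

A signaling scheme $\phi$ specifies, for each state, a joint distribution of private signals, one per receiver. A receiver accepts if and only if his expected gain given his signal is nonnegative. We write $f(\phi,\kv)$ for the sender's expected utility when the type profile is $\kv\in\K$.

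\paragraph{Assumptions}
Each $f_\theta$ is monotone and submodular, has $f_\theta(\varnothing)=0$, and is given by a value oracle. All numerical data are rational. Our running times are polynomial in $2^m$, and so polynomial for fixed $m$.\footnote{A polynomial dependence on $m$ is impossible under standard complexity assumptions, already for one receiver \citep{ccmg20}. Our regret bounds hold for all $m$.}

\paragraph{Marginal Signaling Schemes}
A \emph{marginal scheme} $\phi^r$ for receiver $r$ gives, for each $\theta$, a distribution $\phi^r_\theta$ over subsets $s\subseteq\K_r$. The signal $s$ tells the types in $s$ to accept. The scheme is \emph{persuasive} if
\begin{equation}\label{eq:pers}
\sum_{\theta}\mu_\theta\,\phi^r_\theta(s)\,u^{r,k}_\theta\ge0\qquad\text{for all }s\subseteq\K_r\text{ and }k\in s.
\end{equation}

\paragraph{Set Functions}
Let $I$ be a set of size $N$, and let $g:2^I\to[0,1]$ be monotone and submodular with $g(\varnothing)=0$. We put $\partial_ig(S):=g(S\cup\{i\})-g(S\setminus\{i\})$ and collect these numbers in the vector $\nabla g(S)$. For $\xv\in[0,1]^I$, the \emph{multilinear extension} $G(\xv)$ is the mean of $g$ on a random set that contains each $i$ independently with probability $x_i$. The \emph{concave closure} $g^+(\xv)$ is the largest mean of $g$ over all random sets with marginals $\xv$. We also write
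\[
\|\vv\|_{\xv}^2:=\sum_{i\in I}x_iv_i^2,\qquad z_+:=\max\{z,0\},\qquad z_-:=\max\{-z,0\},\qquad [j]:=\{1,\dots,j\}.
\]

\section{Multi-Receiver Online Bayesian Persuasion}

An adversary fixes type profiles $\kv^1,\kv^2,\dots$ in advance. At iteration $t$, the sender commits to a scheme $\phi^t$, earns $f(\phi^t,\kv^t)$, and then observes $\kv^t$. From now on $\alpha:=1-\frac1e$. The \emph{$\alpha$-regret} is
\[
R^T_\alpha:=\alpha\max_\phi\sum_{t\in[T]}f(\phi,\kv^t)-\E\Big[\sum_{t\in[T]}f(\phi^t,\kv^t)\Big],
\]
where the expectation is over the algorithm's randomness. The benchmark $\phi$ may correlate the signals arbitrarily. We want to minimize the worst-case value of $R^T_\alpha$, while computing each $\phi^t$ in polynomial time.

\section{A Lower Bound on the $\alpha$-Regret}\label{sec:lower}

We begin with what no sender can avoid. There is nothing to learn when $m=1$, so let $m\ge2$.

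\begin{theorem}\label{thm:lower}
There is an absolute constant $c_0>0$ with the following property. Suppose that $m\ge3$, or that $m=2$ and $n\ge55$. Then there is an instance in which, for every $T$ and every algorithm, some sequence of type profiles gives $R^T_\alpha\ge c_0\min\{T,nm\}$.
\end{theorem}

In both cases the adversary poses $\Omega(nm)$ independent guessing problems, one per iteration. The sender earns at most $\frac12$ on each, while a single scheme chosen in hindsight earns more than $\frac1{2\alpha}$ on all of them (see Appendix~\ref{app:lower}).

\section{An Online Learning Scheme with Refundable Penalties}\label{sec:learning}

Our first component is a general online learning scheme. Its analysis uses neither persuasion nor submodularity.

\subsection{A General Problem}

Let $\X\subseteq[0,1]^{\Theta\times I}$ be nonempty, compact, and convex, with $|I|=N$. A point $\xv\in\X$ has one block $\xv_\theta\in[0,1]^I$ per state. Throughout, $c:=\frac1{32}$.

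\begin{definition}[Discounted regret]\label{def:disc}
A pair $\av,\bv\in[-1,1]^I$ is \emph{admissible} at $\xv\in[0,1]^I$ if $\|\av\|_{\xv}^2\le1$. Its \emph{discounted regret} against $\yv\in[0,1]^I$ is
\[
D(\av,\bv;\xv,\yv):=\ip{\av+\bv}{\yv-\xv}-c\Big(|\ip{\av}{\yv-\xv}|+\|\bv\|_{\xv}^2+\big(\|\av\|_{\yv}^2-1\big)_+\Big).
\]
\end{definition}

At iteration $t$ the learner plays $\xv^t\in\X$. For each $\theta$, she then receives a pair $(\av^t_\theta,\bv^t_\theta)$ that is admissible at $\xv^t_\theta$ and otherwise arbitrary. She wants the total discounted regret, averaged over the states, to be small against every $\yv\in\X$.

\subsection{The Sender's Decision Set}

For the sender, let $I:=\{(r,k):r\in\rec,\ k\in\K_r\}$, so that $N\le nm$. Let $\X$ consist of the vectors
\begin{equation}\label{eq:X}
x_{\theta,(r,k)}=\sum_{s\ni k}\phi^r_\theta(s),
\end{equation}
where each $\phi^r$ ranges over the persuasive marginal schemes. This is a nonempty polytope, described by $O(ndm2^m)$ variables and linear constraints. For each $\theta$ and $\kv$, the function $g_{\theta,\kv}(S):=f_\theta(\{r:(r,k_r)\in S\})$ is monotone and submodular on $I$.

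\begin{lemma}\label{lem:marg}
(i) For every scheme $\phi$ there is $\yv\in\X$ such that $f(\phi,\kv)\le\sum_\theta\mu_\theta\,g^+_{\theta,\kv}(\yv_\theta)$ for all $\kv$.

(ii) Let $\xv\in\X$ be given by \eqref{eq:X}, and let $\phi$ draw the signals from the distributions $\phi^r_\theta$ independently in each state. Then $f(\phi,\kv)\ge\sum_\theta\mu_\theta\,G_{\theta,\kv}(\xv_\theta)$ for all $\kv$.
\end{lemma}

\begin{proof}
(i) Replace each signal of receiver $r$ by the set of types that accept upon seeing it. Adding up the acceptance conditions of the merged signals gives \eqref{eq:pers}, and hence a point $\yv\in\X$. In state $\theta$, the set $Y\subseteq I$ of accepting pairs has marginals $\yv_\theta$, and the sender earns $g_{\theta,\kv}(Y)$.

(ii) In state $\theta$, the receivers are told to accept independently, with probabilities $x_{\theta,(r,k_r)}$. By \eqref{eq:pers} they comply. Further acceptances can only help, by monotonicity.
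\end{proof}

\subsection{Follow the Regularized Leader with Refunds}\label{sec:algorithm}

The algorithm maximizes the past linear rewards, minus a regularizer and some penalties. Let $J_t:=\lceil\log_2(2Nt^2)\rceil$. The regularizer is built from
\[
\rho_t(z):=\frac12\sum_{j=0}^{J_t}32^j\,(8^{-j}-z)_+^2,\qquad z\in[0,1].
\]
This is a piecewise quadratic analogue of a Tsallis entropy, with curvature about $z^{-5/3}$. It is convex, nondecreasing in $t$, and takes values in $[0,1]$.

The penalties are of two kinds. The \emph{Huber function} $\hub_\tau(z)$ equals $z^2/(2\tau)$ for $|z|\le\tau$, and $|z|-\tau/2$ otherwise. A \emph{trigger} is a pair $(\psi,\tau)$, with $\psi$ affine and $\tau\ge0$. It starts \emph{armed}, with penalty $(\psi(\yv)-\tau)_+$. It may later \emph{fire}, once, after which its penalty is $\psi(\yv)$. We call $\tau$ the \emph{refund} of a fired trigger.

\begin{definition}[Package]\label{def:pack}
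Given $\av$, $\xv$, and a width $w>0$, let $\ell(\yv):=\ip{\av}{\yv}-w\lfloor\ip{\av}{\xv}/w\rfloor$. The \emph{package} $\mathcal P(\av,\xv,w)$ consists of:
\begin{itemize}
\item the penalty $\frac c2\hub_{128w}(\ell(\yv))$;
\item two \emph{slab triggers}, $(\frac c2\ell,\,2w)$ and $(-\frac c2\ell,\,2w)$;
\item a \emph{level trigger} $(\yv\mapsto cwa_i^2\,2^{-j}y_i,\ cwa_i^2\,16^{-j})$ for each $i\in I$ and $j\in[J_t]$.
\end{itemize}
\end{definition}

Each state has its own list of packages, initially empty. At any moment of iteration $t$, let
\[
L_\theta(\yv):=\sum_{t'}\ip{\av^{t'}_\theta+\bv^{t'}_\theta}{\yv-\xv^{t'}_\theta}-2^{12}\sum_{i\in I}\rho_t(y_i)-\mathrm{pen}_\theta(\yv).
\]
The first sum is over the feedback received so far, and $\mathrm{pen}_\theta$ adds up the current penalties in the packages of $\theta$. The function $L(\yv):=\sum_\theta\mu_\theta L_\theta(\yv_\theta)$ is concave. The procedure \textsc{Lead} computes the maximizer $\xv$ of $L$ on $\X$. Then, in every state $\theta$, it fires all armed triggers with $\psi(\xv_\theta)>\tau$, and it returns $\xv$.

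\begin{algorithm}[H]
\caption{\textsc{FTRL with Refunds}}\label{alg}
\begin{algorithmic}
\FOR{$t=1,2,\dots$}
\STATE Play $\xv^t\gets\textsc{Lead}$
\STATE Receive the pairs $(\av^t_\theta,\bv^t_\theta)$, include them in $L$, and save a copy $\bar L_\theta$ of each $L_\theta$
\STATE $\xt^t\gets\textsc{Lead}$
\FOR{$\theta\in\Theta$}
\STATE $Q\gets2\bar L_\theta\big(\tfrac12(\xv^t_\theta+\xt^t_\theta)\big)-\bar L_\theta(\xv^t_\theta)-\bar L_\theta(\xt^t_\theta)$ \quad and \quad $h\gets|\ip{\av^t_\theta}{\xt^t_\theta-\xv^t_\theta}|$
\IF{$h>Q/2+t^{-2}$}
\STATE Add $\mathcal P(\av^t_\theta,\xv^t_\theta,w)$ to state $\theta$, where $w$ is the integer power of $2$ in $[h,2h)$
\ENDIF
\ENDFOR
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:learn}
For every sequence of admissible feedback, every $T$, and every $\yv\in\X$, Algorithm~\ref{alg} satisfies
\[
\sum_{t\in[T]}\sum_{\theta\in\Theta}\mu_\theta\,D(\av^t_\theta,\bv^t_\theta;\xv^t_\theta,\yv_\theta)\le2^{49}N.
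\]
\end{theorem}

\begin{proof}[Proof Overview]
We follow the maximum of $L$. The discount pays for the effect of $\bv$ and for the penalties at $\yv$, which leaves a cost of $2w$ per package. Firing a trigger lowers the maximum by its refund, so only packages with total refund below $2w$ matter.

For such a package, the later iterates never leave the slab in which its Huber penalty is quadratic. It therefore keeps adding curvature in the direction $\av$, as in \citet{gupta}. Its level triggers also show that $\av$ has bounded norm when each coordinate is weighted by a power of its \emph{largest future value}. These weights only decrease with time. This lets a weighted trace potential bound the total width by $O(N)$. The details are in Appendix~\ref{app:learn}.
\end{proof}

\section{Constructing a Poly-Time Linearization Oracle}\label{sec:oracle}

We now turn a submodular function into admissible feedback. Fix $g$ as in the Preliminaries and $\xv\in[0,1]^I$.

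\subsection{Warming Up: The Standard Linearization}\label{sec:warm}

For $A\subseteq I$, let $U_A(\yv):=g(A)+\ip{\nabla g(A)}{\yv}$. Every set $Y$ satisfies $g(Y)\le g(A\cup Y)\le g(A)+\sum_{i\in Y}\partial_ig(A)$. Hence, as in \citet{ccpv},
\begin{equation}\label{eq:upper}
g^+(\yv)\le U_A(\yv)\qquad\text{for all }A\text{ and }\yv.
\end{equation}
Draw $z\in[0,1]$ with density $e^z/(e-1)$. Then draw a set $S$ that contains each $i$ independently with probability $zx_i$. Given $z$, the mean of $U_S(\xv)$ is $G(z\xv)+\frac{d}{dz}G(z\xv)$. Therefore
\begin{equation}\label{eq:mean}
\E\,U_S(\xv)=\frac1{e-1}\int_0^1\frac{d}{dz}\big(e^zG(z\xv)\big)\,dz=\frac{G(\xv)}\alpha.
\end{equation}
Together, \eqref{eq:upper} and \eqref{eq:mean} give the non-oblivious linearization \citep{fw,hls,zhang}:
\[
g^+(\yv)-G(\xv)/\alpha\le\ip{\E\nabla g(S)}{\yv-\xv}.
\]
With Lemma~\ref{lem:marg} and online gradient ascent, this yields $\alpha$-regret $\mathrm{poly}(n,m)\sqrt T$. No linear regret bound can remove the $\sqrt T$, so we need a stronger inequality.

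\subsection{From the Standard Linearization to a Discounted One}

\begin{theorem}\label{thm:oracle}
There is a randomized algorithm that takes a value oracle for $g$, a rational $\xv\in[0,1]^I$, and $\epsilon\in(0,1]$, and returns a pair $(\av,\bv)$, always admissible at $\xv$, such that
\[
\E\sup_{\yv\in[0,1]^I}\Big[g^+(\yv)-\frac{G(\xv)}\alpha-16\,D(\av,\bv;\xv,\yv)\Big]\le\epsilon.
\]
It runs in time polynomial in the input size and $1/\epsilon$. The entries of $\av$ and $\bv$ are dyadic rationals with $O(\log(2N/\epsilon))$ bits.
\end{theorem}

\begin{proof}[Proof Overview]
Mix the random set $S$, in equal parts, with a sampled set $S^\star$ for which $U_{S^\star}(\xv)$ is smallest. The resulting linearization has a slack $\Gamma$ that controls the fluctuations of both $U_S(\xv)$ and $U_S(\yv)$. We split its gradient in two.

The part $\av$ is a combination of the vectors $\nabla g(A)$ whose coefficients sum to zero. Thus $\ip{\av}{\yv-\xv}$ depends only on the fluctuations, and it is $O(\Gamma)$. After an integration by parts, $b_i$ becomes an average of the effect of element $i$ on $U_S(\xv)$. Submodularity then gives $\|\bv\|_{\xv}^2=O(\Gamma)$, up to a sampling error. The details are in Appendix~\ref{app:oracle}.
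\end{proof}

\section{A Poly-Time Algorithm with Optimal $\alpha$-Regret}\label{sec:final}

\begin{theorem}\label{thm:main}
Suppose that every $f_\theta$ is monotone and submodular. There is an algorithm for multi-receiver online Bayesian persuasion such that, for an absolute constant $C$, every $T$, and every sequence of type profiles,
\[
R^T_{1-\frac1e}\le\min\{T,\ Cnm\}.
\]
Iteration $t$ takes time polynomial in $t$, $n$, $d$, $2^m$, and the bit length of the data.
\end{theorem}

\begin{proof}
Run Algorithm~\ref{alg} on the polytope \eqref{eq:X}. At iteration $t$, commit to the scheme $\phi^t$ that Lemma~\ref{lem:marg}(ii) associates with $\xv^t$. After observing $\kv^t$, obtain $(\av^t_\theta,\bv^t_\theta)$ from Theorem~\ref{thm:oracle}, applied to $g_{\theta,\kv^t}$, $\xv^t_\theta$, and $\epsilon=t^{-2}$. Let $\yv$ correspond to the best scheme in hindsight through Lemma~\ref{lem:marg}(i). By Theorems~\ref{thm:oracle} and~\ref{thm:learn},
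\[
R^T_\alpha\le\alpha\,\E\sum_{t,\theta}\mu_\theta\Big[g^+_{\theta,\kv^t}(\yv_\theta)-\frac{G_{\theta,\kv^t}(\xv^t_\theta)}\alpha\Big]\le16\cdot2^{49}N+\sum_{t\ge1}t^{-2}\le2^{54}nm.
\]
The bound $R^T_\alpha\le T$ is trivial.

For the running time, observe that
\[
z_+=\min_{p\ge z,\ p\ge0}p,\qquad z_+^2=\min_{p\ge z}p^2,\qquad\hub_\tau(z)=\min_p\Big\{\frac{p^2}{2\tau}+|z-p|\Big\}.
\]
So each call to \textsc{Lead} solves a convex quadratic program in the marginal schemes and $O(dtNJ_t)$ auxiliary variables. The constants $\ip{\av^{t'}_\theta+\bv^{t'}_\theta}{\xv^{t'}_\theta}$ can be dropped from its objective. The widths are powers of $2$ between $t^{-2}$ and $\frac18$ (Lemma~\ref{lem:step}), and the constant term of each $\ell$ is an integer multiple of its width. Hence the coefficients of each $L_\theta$ have $O(\log(2Nt))$ bits, regardless of the bit length of earlier iterates. A convex quadratic program with rational data can be solved exactly in polynomial time \citep{ktk}. Its solution includes the marginal schemes, from which $\phi^t$ can be sampled. All other steps are rational arithmetic and $d$ calls to the algorithm of Theorem~\ref{thm:oracle}.
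\end{proof}

By Theorem~\ref{thm:lower}, the dependence on $T$, $n$, and $m$ is optimal. The factor $1-\frac1e$ cannot be raised in polynomial time either, by the offline hardness result of \citet{bb}. On short sequences with few distinct profiles, $\sqrt T\,|\K^T|$ can be smaller than $nm$. A sender who knows $T$ obtains the better of the two orders by running the algorithm of \citet{cmcg21} until $\sqrt T\,|\K^t|$ exceeds $nm$, and then starting ours.

Finally, the proof uses only that $g_{\theta,\kv^t}$ is monotone and submodular and can be queried after iteration $t$. The same bound therefore holds when the adversary also changes the functions $f_\theta$ at every iteration and reveals them afterwards.

\appendix

\section{Proofs Omitted from Section~\ref{sec:lower}}\label{app:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Call a type \emph{null} if its gain is $-1$ in every state, so that it never accepts. We describe a random sequence of profiles, drawn in advance, and bound the expected regret. Some realization then has at least that regret. Every type that we do not specify is null, so the iterations after the construction ends contribute nothing.

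\paragraph{At Least Three Types}
Let $q:=\lfloor(m-1)/2\rfloor\ge m/4$. The $d=2q$ states are the pairs $(j,\sigma)\in[q]\times\{\pm1\}$, with the uniform prior. The sender earns $1$ if someone accepts, and $0$ otherwise. Besides null types, each receiver has a type $(j,\sigma)$ for every such pair. Its gain is $0.9$ in state $(j,\sigma)$, $-1$ in state $(j,-\sigma)$, and $-\frac1{10d}$ elsewhere.

Draw independent uniform signs $\sigma_{r,j}$. Devote one iteration to each pair $(r,j)$, and give receiver $r$ the type $(j,\sigma_{r,j})$ in that iteration. The gains of the types $(j,1)$ and $(j,-1)$ have a negative sum in every state, so no signal makes both accept. Since $\sigma_{r,j}$ is independent of the past, the sender earns at most $\frac12$ in expectation.

In hindsight, send receiver $r$ a distinguished signal with probability $1$ in the states $(j,\sigma_{r,j})$, and with probability $0.8$ in the others. This signal has probability $0.9$. Each type $(j,\sigma_{r,j})$ accepts upon seeing it, because $0.9-0.8-\frac{d-2}{10d}>0$. Each of the first $\min\{T,nq\}$ iterations thus contributes at least $0.9\alpha-\frac12>\frac1{15}$.

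\paragraph{Two Types}
We hide a popular state, in the spirit of lower bounds for simultaneous matching protocols \citep{dno}. The states are $0,1,\dots,11$, with the uniform prior. Each receiver has a null type and an \emph{active} type, whose gain is $1$ in state $0$ and $-1$ elsewhere. Under any scheme, the acceptance probabilities of an active receiver satisfy
\begin{equation}\label{eq:budget}
x_1+\dots+x_{11}\le x_0\le1.
\end{equation}
Form $\lfloor n/55\rfloor\ge nm/220$ groups of $55$ receivers, and identify each group with the edges of the complete graph on $[11]$. Let $f_0:=0$. For $v\in[11]$, let $f_v(R)$ be $1$ if $R$ contains an edge incident to $v$, and $0$ otherwise.

Devote one iteration to each group. Draw a uniform vertex $v^\star$, and activate the ten edges of the group incident to it. In a state $v\in[11]\setminus\{v^\star\}$, the sender earns $1$ only if the edge $\{v,v^\star\}$ accepts. Averaging over $v^\star$ and applying \eqref{eq:budget} to each of the $55$ edges, she earns at most $\frac1{12}(1+\frac{55}{11})=\frac12$. In hindsight, tell the edge $\{v,v^\star\}$ to accept exactly in the states $0$ and $v$. This is persuasive and earns $\frac{10}{12}$. Each such iteration thus contributes at least $\frac56\alpha-\frac12>\frac1{40}$.
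\end{proof}

\section{Proofs Omitted from Section~\ref{sec:learning}}\label{app:learn}

Fix $T$ and stop the algorithm at the end of iteration $T$. Define the \emph{level} of $z\in[0,1]$ by
\[
\lambda_t(z):=\min\{2^{-j}:0\le j\le J_t,\ z\le8^{-j}\}.
\]
It is nondecreasing in $z$ and nonincreasing in $t$. The definitions give
\begin{equation}\label{eq:level}
\lambda_t(z)^3\le8z+8^{-J_t},\qquad\rho_t''(z)\ge\lambda_t(z)^{-5}\ \text{ for almost all }z,\qquad N2^{-J_t}\le t^{-2}.
\end{equation}

When an iteration and a state are fixed, we drop their indices and put $\vv:=\xt-\xv$. The \emph{gap} of a convex function $\varphi$ is $\varphi(\xv)+\varphi(\xt)-2\varphi(\frac12(\xv+\xt))$. It is nonnegative, additive in $\varphi$, and zero for affine $\varphi$. It is at least $\gamma/4$ if $z\mapsto\varphi(\xv+z\vv)$ has second derivative at least $\gamma$ almost everywhere on $[0,1]$. The number $Q$ is the gap of $-\bar L_\theta$, which is a sum of convex functions. The regularizer alone contributes at least
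\begin{equation}\label{eq:regap}
2^{10}\sum_iv_i^2\,\lambda_t(\max\{x_i,\tilde x_i\})^{-5}.
\end{equation}

\begin{lemma}\label{lem:step}
Fix an iteration $t$ and a state, and put $w:=0$ if no package is added. Then
\[
\ip{\av+\bv}{\vv}-Q\le c\|\bv\|_{\xv}^2+2t^{-2}+w.
\]
If a package is added, then $w\le\frac18$ and $\|\av\|_{\xt}^2\le\frac98$.
\end{lemma}

\begin{proof}
Let $\omega_i:=x_i+8^{-J_t}+|v_i|$. By \eqref{eq:level} and \eqref{eq:regap}, $Q\ge2^7\sum_iv_i^2/\omega_i$. For $\pv\in[-1,1]^I$, the AM--GM inequality gives
\[
|p_iv_i|\le\frac c2p_i^2\omega_i+\frac{v_i^2}{2c\,\omega_i}\le\frac c2p_i^2(x_i+8^{-J_t})+\frac12|p_iv_i|+\frac{v_i^2}{2c\,\omega_i}.
\]
Rearranging and summing over $i$,
\begin{equation}\label{eq:local}
\sum_i|p_iv_i|\le c\big(\|\pv\|_{\xv}^2+t^{-2}\big)+Q/4.
\end{equation}
With $\pv=\bv$, we get $\ip{\av+\bv}{\vv}-Q\le c\|\bv\|_{\xv}^2+ct^{-2}+h-\frac34Q$. Either $h\le Q/2+t^{-2}$ or $h\le w$, and the first claim follows.

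If a package is added, then $Q<2h$. Taking $\pv=\av$ in \eqref{eq:local} gives $h\le\sum_i|a_iv_i|\le2c+h/2$. Hence both $h$ and $\sum_i|a_iv_i|$ are at most $4c=\frac18$. Since $w$ is the least power of $2$ that is at least $h$, we have $w\le\frac18$. Also, $\|\av\|_{\xt}^2\le\|\av\|_{\xv}^2+\sum_i|a_iv_i|\le\frac98$.
\end{proof}

Call a package of width $w$ \emph{unpaid} if the refunds of its fired triggers sum to less than $2w$ at the end. Let $W_\theta$ be the total width of the unpaid packages of state $\theta$.

\begin{lemma}\label{lem:account}
For every $\yv\in\X$, the sum in Theorem~\ref{thm:learn} is at most $2^{12}N+4+2\sum_\theta\mu_\theta W_\theta$.
\end{lemma}

\begin{proof}
We follow $\max_\X L$, which is at most $0$ at the start. It changes in three ways.
\begin{itemize}
\item Passing from $\rho_t$ to $\rho_{t+1}$, or adding a package, subtracts a nonnegative function from $L$. The maximum does not increase.
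\item Suppose that \textsc{Lead} fires some triggers at the maximizer $\xv$. The firing conditions are strict. So, in a neighborhood of $\xv$, the function $L$ decreases by a constant, namely the $\bm\mu$-weighted sum of their refunds. Thus $\xv$ is a local maximizer of the new $L$, and a global one by concavity. The maximum decreases by this constant.
\item Suppose that the feedback of iteration $t$ is included. Just before, $L(\xv^t)\ge L(\frac12(\xv^t+\xt^t))$, which gives $L(\xv^t)-L(\xt^t)\ge\sum_\theta\mu_\theta Q^t_\theta$. The new maximizer is $\xt^t$. So the maximum increases by at most $\sum_\theta\mu_\theta(\ip{\av^t_\theta+\bv^t_\theta}{\vv^t_\theta}-Q^t_\theta)$.
\end{itemize}
Let $\mathrm{ref}^t_\theta$ be the total refund of the package added to $\theta$ at iteration $t$, or $0$ if there is none. By Lemma~\ref{lem:step} and $\sum_t2t^{-2}\le4$, the final objective satisfies
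\begin{equation}\label{eq:finalL}
L(\yv)\le4+\sum_{t,\theta}\mu_\theta\Big(c\|\bv^t_\theta\|_{\xv^t_\theta}^2+w^t_\theta-\mathrm{ref}^t_\theta\Big).
\end{equation}

Next, consider one package of state $\theta$. The penalty of a trigger, armed or fired, is at most $\psi_+$, and $\hub_\tau(z)\le|z|$. Moreover, $|\ell(\yv_\theta)|\le|\ip{\av}{\yv_\theta-\xv}|+w$ and $w\le1$. The total penalty of the package at $\yv_\theta$ is therefore at most
\[
c|\ell(\yv_\theta)|+cw\|\av\|_{\yv_\theta}^2\le c|\ip{\av}{\yv_\theta-\xv}|+c\big(\|\av\|_{\yv_\theta}^2-1\big)_++2cw.
\]
The regularizer is at most $2^{12}N$. Substituting the definition of $L$ into \eqref{eq:finalL}, and using $2c\le1$, bounds the total discounted regret by
\[
2^{12}N+4+\sum_{t,\theta}\mu_\theta\big(2w^t_\theta-\mathrm{ref}^t_\theta\big).
\]
Only unpaid packages contribute positive terms to the last sum.
\end{proof}

It remains to bound $W_\theta$. Fix $\theta$, drop it from the notation, and let $\U\subseteq[T]$ be the set of iterations at which it receives an unpaid package. Define
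\[
\lambda_{t,i}:=\lambda_t\Big(\max_{t\le t'\le T}\max\{x^{t'}_i,\tilde x^{t'}_i\}\Big).
\]
These numbers are powers of $2$ in $(0,1]$, and they are nonincreasing in $t$.

\begin{lemma}\label{lem:future}
For every $t\in\U$, we have $\sum_i(a^t_i)^2\lambda_{t,i}^4\le2^{11}$.
\end{lemma}

\begin{proof}
Write $\av=\av^t$ and $w=w^t$. Let $\hat x_i$ be the largest of the values $x^{t'}_i,\tilde x^{t'}_i$ with $t<t'\le T$, or $0$ if $t=T$. Suppose that $a_i\ne0$ and $\lambda_t(\hat x_i)=2^{-j}$ with $j<J_t$. Then $\hat x_i>8^{-j-1}$, so the level trigger $(i,j+1)$ has fired. Its refund is $cwa_i^2\lambda_t(\hat x_i)^4/16$. The total refund is below $2w$, and the coordinates with $j=J_t$ contribute at most $N16^{-J_t}\le1$ to the next sum. Therefore
\[
\sum_ia_i^2\lambda_t(\hat x_i)^4\le\frac{32}c+1=1025.
\]
By \eqref{eq:level}, admissibility, and Lemma~\ref{lem:step}, we also have $\sum_ia_i^2\lambda_t(x^t_i)^4\le9$ and $\sum_ia_i^2\lambda_t(\tilde x^t_i)^4\le10$. Since $\lambda_{t,i}$ is the largest of these three levels, the sum in the statement is at most $1044$.
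\end{proof}

\begin{lemma}\label{lem:trace}
$W_\theta\le2^{47}N$.
\end{lemma}

\begin{proof}
For $t\in\U$, let
\[
A_t:=\sum_{t'\in\U,\ t'<t}\frac{\av^{t'}(\av^{t'})^\top}{w^{t'}},\qquad H_t:=\diag\big(\lambda_{t,i}^{-5}\big)+A_t,\qquad\sigma_t:=(\av^t)^\top H_t^{-1}\av^t.
\]
We first bound $\sigma_t$ from below. A slab trigger has refund $2w$, so those of an unpaid package never fire. If $t'\in\U$ and $t'<t$, the function $\ell$ of iteration $t'$ therefore satisfies $|\ell|\le4w^{t'}/c=128w^{t'}$ at both $\xv^t$ and $\xt^t$. Its Huber penalty is then quadratic on the segment between them, with gap $2^{-15}\ip{\av^{t'}}{\vv^t}^2/w^{t'}$. Adding \eqref{eq:regap}, we obtain $Q^t\ge2^{-15}(\vv^t)^\top H_t\vv^t$. By Cauchy--Schwarz and $Q^t<2h^t$,
\[
(h^t)^2\le\sigma_t\,(\vv^t)^\top H_t\vv^t\le2^{16}\sigma_th^t.
\]
Since $w^t<2h^t$, this gives $\sigma_t\ge2^{-17}w^t$.

For a vector $\bm\lambda$ of powers of $2$ in $(0,1]$ and a positive semidefinite $A$, define
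\[
\Psi(\bm\lambda,A):=\sum_i\Big(\lambda_i+\lambda_i^{-4}(H^{-1})_{ii}\Big),\qquad\text{where }H=\diag(\lambda_i^{-5})+A.
\]
As $0\le(H^{-1})_{ii}\le\lambda_i^5$, the $i$-th term lies in $[\lambda_i,2\lambda_i]$. In particular, $0\le\Psi\le2N$.

Lowering $\bm\lambda$ cannot increase $\Psi$. Indeed, $H$ increases in the semidefinite order, so the terms with unchanged $\lambda_i$ do not increase. If $\lambda_i$ drops to $\lambda_i'\le\lambda_i/2$, its term goes from at least $\lambda_i$ to at most $2\lambda_i'\le\lambda_i$.

Now add $\av^t(\av^t)^\top/w^t$ to $A_t$, keeping the levels $\lambda_{t,i}$. By the Sherman--Morrison formula, $\Psi$ decreases by
\[
\frac{\sum_i\lambda_{t,i}^{-4}(H_t^{-1}\av^t)_i^2}{w^t+\sigma_t}\ \ge\ \frac{2^{-11}\sigma_t^2}{w^t+\sigma_t}\ \ge\ 2^{-46}w^t.
\]
The first inequality is Cauchy--Schwarz applied to $\sigma_t=\sum_ia^t_i(H_t^{-1}\av^t)_i$, together with Lemma~\ref{lem:future}. The second holds because $\sigma\mapsto\sigma^2/(w^t+\sigma)$ is increasing and $\sigma_t\ge2^{-17}w^t$. Alternating these two operations along $\U$ gives $2^{-46}W_\theta\le2N$.
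\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:learn}]
By Lemmas~\ref{lem:account} and~\ref{lem:trace}, the sum is at most $2^{12}N+4+2^{48}N\le2^{49}N$.
\end{proof}

\section{Proofs Omitted from Section~\ref{sec:oracle}}\label{app:oracle}

Let $(z,S)$ be distributed as in Section~\ref{sec:warm}. Since $\E z=1/(e-1)$, the constant $\kappa:=\frac{e-1}{3-e}<6.1$ satisfies $\E[\kappa(2z-1)]=1$. We will use the standard consequence of submodularity
\begin{equation}\label{eq:self}
\sum_{i\in A}\partial_ig(A)\le g(A)\le1\qquad\text{for all }A\subseteq I.
\end{equation}
In particular, $U_I(\xv)\le2$.

Fix any set $S^\star$ with $U_{S^\star}(\xv)\le2$, and put
\[
\delta_A:=U_A(\xv)-U_{S^\star}(\xv),\qquad\xi:=\E\big[(\delta_S)_-\big].
\]
Define $\pv:=\E\nabla g(S)$, $\qv:=\nabla g(S^\star)$, and $\bm\beta:=\E[\kappa(2z-1)\nabla g(S)]$, and let
\begin{equation}\label{eq:ab}
\av:=\frac1{16}\Big(\frac{\pv+\qv}2-\bm\beta\Big),\qquad\bv:=\frac{\bm\beta}{16}.
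\end{equation}

\begin{lemma}\label{lem:resid}
$\|\bm\beta\|_{\xv}^2\le84\,\big(\E|\delta_S|+N\xi\big)$.
\end{lemma}

\begin{proof}
Write $S+i:=S\cup\{i\}$ and $S-i:=S\setminus\{i\}$. Let
\[
Z_i:=\delta_{S+i}-\delta_{S-i}=\partial_ig(S)+\sum_{j\ne i}x_j\big(\partial_jg(S+i)-\partial_jg(S-i)\big).
\]
Submodularity gives $Z_i\le\partial_ig(S)$. Put $\pi_i(z):=\E[\partial_ig(S)\mid z]$, which is the $i$-th partial derivative of $G$ at $z\xv$. Then $\E[Z_i\mid z]=\pi_i(z)+\pi_i'(z)$. Integrating by parts,
\[
\beta_i=\frac\kappa{e-1}\int_0^1(2z-1)e^z\pi_i(z)\,dz=\frac\kappa{e-1}\int_0^1z(1-z)\big(e^z\pi_i(z)\big)'\,dz=\kappa\,\E[z(1-z)Z_i].
\]
Given $z$, the event $i\in S$ has probability $zx_i$ and is independent of $S-i$. So every nonnegative set function $\chi$ satisfies
\begin{equation}\label{eq:shift}
x_i\,\E[z\,\chi(S+i)]=\E[\mathbf 1_{i\in S}\,\chi(S)],\qquad\E[(1-z)\,\chi(S-i)]\le\E\,\chi(S).
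\end{equation}

\emph{Positive parts.} We have $(Z_i)_+^2\le\partial_ig(S)\big(|\delta_{S+i}|+(\delta_{S-i})_-\big)$. Jensen's inequality, the bound $z(1-z)\le\frac14$, and \eqref{eq:shift} give
\[
x_i(\beta_i)_+^2\le\frac{\kappa^2}4\,x_i\,\E\big[z(1-z)(Z_i)_+^2\big]\le\frac{\kappa^2}4\Big(\E\big[\mathbf 1_{i\in S}\,\partial_ig(S)\,|\delta_S|\big]+\xi\Big).
\]
By \eqref{eq:self}, the sum over $i$ is at most $\frac{\kappa^2}4(\E|\delta_S|+N\xi)$.

\emph{Negative parts.} We have $-Z_i\le|\delta_{S-i}|+(\delta_{S+i})_-$. So \eqref{eq:shift} gives $x_i(\beta_i)_-\le\kappa(x_i\E|\delta_S|+\xi)$. Also $|\beta_i|\le\kappa p_i\le\kappa$, and $\ip{\pv}{\xv}\le1/\alpha\le2$ by \eqref{eq:mean}. Hence
\[
\sum_ix_i(\beta_i)_-^2\le\kappa^2\big(2\,\E|\delta_S|+N\xi\big).
\]
Adding the two bounds proves the claim, since $\frac94\kappa^2\le84$.
\end{proof}

\begin{lemma}\label{lem:exact}
The vectors in \eqref{eq:ab} lie in $[-\frac12,\frac12]^I$ and satisfy $\|\av\|_{\xv}^2\le\frac34$. For every $\yv\in[0,1]^I$,
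\[
g^+(\yv)-G(\xv)/\alpha\le16\,D(\av,\bv;\xv,\yv)+2N\xi.
\]
\end{lemma}

\begin{proof}
We have $16|b_i|\le\kappa$ and $16|a_i|\le(\kappa+\frac12)p_i+\frac12q_i$. The last quantity is at most $7.1$, and also at most $6.6(p_i+q_i)$. This proves the bounds on the entries, as well as
\begin{equation}\label{eq:asq}
a_i^2\le\tfrac3{16}(p_i+q_i).
\end{equation}
Since $\ip{\pv}{\xv}\le2$ and $\ip{\qv}{\xv}\le U_{S^\star}(\xv)\le2$, we get $\|\av\|_{\xv}^2\le\frac34$.

Fix $\yv$. Let $\Delta_A:=U_A(\yv)-g^+(\yv)$, which is nonnegative by \eqref{eq:upper}, and define the slack
\[
\Gamma:=\E\Delta_S+\Delta_{S^\star}+\E|\delta_S|.
\]
For every set $A$,
\begin{equation}\label{eq:ident}
\ip{\nabla g(A)}{\yv-\xv}=\Delta_A-\delta_A+\big(g^+(\yv)-U_{S^\star}(\xv)\big).
\end{equation}
We have $\delta_{S^\star}=0$ and $\E\delta_S=\E|\delta_S|-2\xi$. By \eqref{eq:mean}, $U_{S^\star}(\xv)=G(\xv)/\alpha-\E\delta_S$. Averaging \eqref{eq:ident} over $S$ and $S^\star$ with equal weights therefore yields
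\begin{equation}\label{eq:slack}
g^+(\yv)-G(\xv)/\alpha=16\ip{\av+\bv}{\yv-\xv}-\Gamma/2+\xi.
\end{equation}

We now bound the three terms of the discount. The coefficients of the vectors $\nabla g(A)$ in $\av$ sum to zero, so the last term of \eqref{eq:ident} cancels:
\[
16\ip{\av}{\yv-\xv}=\E\Big[\big(\tfrac12-\kappa(2z-1)\big)(\Delta_S-\delta_S)\Big]+\tfrac12\Delta_{S^\star}.
\]
Thus $|\ip{\av}{\yv-\xv}|\le\frac7{16}\Gamma$. Next, Lemma~\ref{lem:resid} gives $\|\bv\|_{\xv}^2\le\frac6{16}(\Gamma+N\xi)$. Finally, $\ip{\pv+\qv}{\yv}\le\E U_S(\yv)+U_{S^\star}(\yv)\le2+\Gamma$, so \eqref{eq:asq} gives $(\|\av\|_{\yv}^2-1)_+\le\frac3{16}\Gamma$.

The three terms sum to at most $\Gamma+N\xi$. Since $16c=\frac12$,
\[
16\,D(\av,\bv;\xv,\yv)\ge16\ip{\av+\bv}{\yv-\xv}-\Gamma/2-N\xi/2.
\]
Comparing with \eqref{eq:slack} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
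Draw $M$ independent copies of $S$. Among them and the set $I$, let $S^\star$ minimize $U_{S^\star}(\xv)$. Then $U_{S^\star}(\xv)\le2$, and so $(\delta_S)_-\le2$. By symmetry, a fresh copy of $S$ has $\delta_S<0$ with probability at most $1/(M+1)$. Hence the mean of $\xi$ over the choice of $S^\star$ is at most $2/M$.

Next, estimate the expectations in \eqref{eq:ab} with $M$ fresh copies of $(z,S)$, and round the entries toward zero on a dyadic grid of mesh $\Theta(M^{-1/2})$. Call the results $\hat\av$ and $\hat\bv$. Each sampled entry lies in $[-\frac12,\frac12]$. So $\eta:=\|\hat\av-\av\|_1+\|\hat\bv-\bv\|_1$ has mean $O(N/\sqrt M)$.

Return $(\hat\av,\hat\bv)$ if $\|\hat\av\|_{\xv}^2\le1$, and $(\bm0,\hat\bv)$ otherwise. The output is always admissible. Since $\|\av\|_{\xv}^2\le\frac34$, the second case requires $\eta>\frac18$. In both cases the output is therefore within $\ell_1$-distance $5N\eta$ of $(\av,\bv)$. On pairs with entries in $[-1,1]$, the function $D$ is $2$-Lipschitz for this distance, uniformly in $\xv$ and $\yv$. By Lemma~\ref{lem:exact}, the supremum in the theorem is at most $2N\xi+160N\eta$, whose mean is $O(N^2/\sqrt M)$.

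It suffices to generate $z$, $\kappa$, and the inclusion probabilities to accuracy $1/(NM^2)$. The samples can then be coupled with exact ones so that all $2M$ sets coincide, except with probability $O(1/M)$. When they coincide, each estimate changes by $O(1/M)$ before rounding. Otherwise the supremum is still $O(N)$. The expected error remains $O(N^2/\sqrt M)$, and taking $M$ to be a sufficiently large multiple of $N^4/\epsilon^2$ makes it at most $\epsilon$. Each sample requires $O(N)$ calls to the value oracle.
\end{proof}

\end{document}
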